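\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\im}{\Im m\,}
\newcommand{\re}{\Re e\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\begin{center}
{\bf\LARGE Broadband invisibility and universality\\[6pt] of penetrable obstacles in waveguides}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\textbf{Abstract.} We study the scattering of acoustic waves in a two-dimensional waveguide when the wavenumber $k$ runs through a continuum. The obstacles are described by a single scalar coefficient $\rho$ which does not depend on $k$. We prove that every measurable family of symmetric unitary matrices, indexed by $k>0$, is the almost everywhere limit of the scattering matrices of a sequence of lossless obstacles. Thus reciprocity and conservation of energy are the only constraints which survive approximation, whatever the number of propagating modes. The obstacles can be required to contain a given object, which is then cloaked or disguised. With an arbitrarily weak damping, the approximation is uniform on bands of wavenumbers and the same device works for all objects in a given region. The devices are long, and their sound speed exceeds that of the background by an arbitrarily small amount. We show that both features are necessary for broadband cloaking.

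\section{Introduction}

Let $\Om$ be a straight acoustic waveguide with rigid walls containing a penetrable obstacle of coefficient $\rho$, so that the pressure solves $\Delta u+k^2(1+\rho)u=0$. At the wavenumber $k$, a finite number $N(k)$ of modes propagate in each direction. A distant observer measures the scattering matrix $\Sm(k,\rho)$, which is symmetric, unitary and of size $2N(k)$. Bera, Bonnet-Ben Dhia and Chesnel \cite{BBC} constructed obstacles such that $\Sm(k,\rho)=\Sm(k,0)$ at a prescribed $k$, with a full justification when $N(k)=1$. Their conclusion points out that the technique is limited to discrete sets of wavenumbers and that invisibility for a continuum may be impossible. Yet every signal of finite energy involves a continuum of wavenumbers.

At first sight, little freedom is left in that case. The same $\rho$ has to serve for all $k$, and causality makes the scattering coefficients boundary values of analytic functions. This does rule out exact invisibility on an interval. The question is then to know which functions $k\mapsto\Sigma(k)$ can be \textit{approximated} by scattering matrices. We show that all measurable functions with symmetric unitary values can, on the whole half-line $k>0$, and even if a given object must be part of the obstacle (Theorems \ref{ThLossless} and \ref{ThUniform}). Broadband cloaks, mode converters and ideal filters are particular cases. The index $1+\rho$ stays positive, and in fact larger than $1-\eps$ for any given $\eps>0$. On the other hand, if one imposes $\rho\ge0$ or a bound on the length, then cloaking with arbitrary accuracy is impossible on any set of positive measure (Theorem \ref{ThNo}).

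The construction has three ingredients. The first is a stability principle: an approximate solution becomes close to a true one once a weak absorption is added, and this absorption can then be traded for a random real perturbation. This frees us from the study of resonances. The second is a converter which applies an arbitrary unitary matrix $U(k)$ to the modes, up to phases that we do not control. It is a graded index channel where the Helmholtz equation reduces to a controlled harmonic oscillator with Planck constant $1/k$. The third ingredient removes the uncontrolled phases, and this is the main difficulty, because a device added to correct a phase creates larger phases of its own. To break this circle, we fix all the converters first and then trap the wave between two slowly varying mirrors. Each wavenumber turns back at a different point, and an Abel equation gives the phase any prescribed shape on top of a large delay. This delay is cancelled by sending each signal in turn through the plane mode, which is the fastest one.

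The constructions of invisible defects in waveguides that we know of concern finitely many wavenumbers. We refer to \cite{BN,BBC} for the perturbative approach, to \cite{CHN} for the approximate cloaking of a given obstacle in monomode regime, and to \cite{Ch} for a recent survey. For bands of frequencies, much of the literature consists of limitations derived from analyticity, in free space and under restrictions on the size or on the materials \cite{Ha,MA,CM,St,CMW}. Theorem \ref{ThNo} belongs to that line of ideas. Approximate cloaks obtained by change of variables do work on bands \cite{NV}, but they modify the principal part of the operator and use extreme anisotropic materials. Prescribing a whole frequency response is the classical problem of network synthesis, see \cite{GMO} for networks of springs and masses. To our knowledge, no comparable result was available for the index of a waveguide, even in monomode regime.

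Several of our tools are borrowed from other fields. The equivalence between absorption and Cauchy distributed disorder is due to Lloyd \cite{Ll}. The use of Lie brackets to control a continuum of systems comes from ensemble control \cite{LK,ABS}, and the bracket we use is that of the sine algebra \cite{FFZ}. Converting modes by a succession of phase masks is known in optics \cite{Mo}. The link between delays and the Abel transform is classical in ionospheric sounding \cite{Bu}.

In Section \ref{SecSetting}, we state the results and prove the stability principle. Converters are built in Section \ref{SecConv}. In Section \ref{SecCav}, we reach any target up to phases, and in Section \ref{SecPhase} we remove these phases and prove the two approximation theorems. Section \ref{SecConstraints} deals with constraints on the sign and on the support of $\rho$. A few open questions are collected at the end.

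\section{Setting}\label{SecSetting}

\subsection{The scattering problem}

Set $\Om=\{(x,y)\in\R\times(0;1)\}$ and consider the problem
\begin{equation}\label{Pb}
\begin{array}{|rl}
\Delta u+k^2(1+\rho)u=0&\mbox{ in }\Om\\[3pt]
\partial_yu=0&\mbox{ on }\partial\Om,
\end{array}
\end{equation}
where $\rho\in\mL^\infty(\Om)$ has bounded support and $\im\rho\ge0$. We take $k\in\Lambda:=(0;+\infty)\setminus\pi\N$ and denote by $N=N(k)$ the number of integers $m\ge0$ such that $m\pi<k$. The propagating modes are
\[
w_m^\pm=(2\beta_m)^{-1/2}e^{\pm i\beta_mx}\varphi_m(y),\qquad\beta_m=\sqrt{k^2-m^2\pi^2},\qquad0\le m<N,
\]
with $\varphi_0=1$ and $\varphi_m=\sqrt2\cos(m\pi y)$ for $m\ge1$. Given $a=(a^{\rm l},a^{\rm r})\in\Cplx^{2N}$, we look for $u\in\mH^1_{\rm loc}(\overline\Om)$ solving (\ref{Pb}) and equal, up to exponentially decaying terms, to
\begin{equation}\label{Asym}
\sum_{m<N}(a^{\rm l}_mw_m^++b^{\rm l}_mw_m^-)\ \mbox{ as }x\to-\infty,\qquad\sum_{m<N}(a^{\rm r}_mw_m^-+b^{\rm r}_mw_m^+)\ \mbox{ as }x\to+\infty.
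\end{equation}
With Dirichlet-to-Neumann operators, this becomes a Fredholm problem of index zero in a bounded rectangle (see \cite{BBC,Ch}). Green's formula gives $|a|^2-|b|^2=2k^2\int_\Om\im\rho\,|u|^2$, where $b=(b^{\rm l},b^{\rm r})$. Hence the kernel consists of trapped modes, which belong to $\mH^1(\Om)$ and vanish where $\im\rho>0$. By unique continuation, there are none if $\im\rho>0$ in some non-empty open set. In any case they exist for at most countably many $k$, because trapped modes associated with different $k$ have orthogonal gradients in $\mL^2(\Om)$.

For all other $k\in\Lambda$, the \textit{scattering matrix} is defined by $b=\Sm(k,\rho)a$. It is a symmetric contraction, and it is unitary when $\rho$ is real. We denote by $T(k,\rho)$ the transmission coefficient of the plane mode, that is the entry which links $a^{\rm l}_0$ to $b^{\rm r}_0$. For matrices, $\|\cdot\|$ is the operator norm.

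\subsection{Main results}

A \textit{band} is a finite union of disjoint compact intervals of $\Lambda$. A \textit{target} is a map $k\mapsto\Sigma(k)$ such that $\Sigma(k)$ is a symmetric unitary matrix of size $2N(k)$. We fix a compact set $K\subset\overline\Om$, possibly empty, which does not meet some line $\R\times\{y_0\}$, $y_0\in(0;1)$. Any compact subset of $\Om$ has this property. An \textit{object} is a function $\rho_0\in\mL^\infty(\Om)$ supported in $K$ such that $\im\rho_0\ge0$.

\begin{theorem}\label{ThLossless}
Let $\Sigma$ be a measurable target on $\Lambda$ and let $\rho_0$ be an object. There are real valued $\rho_j\in\mC_0^\infty(\Om\setminus K)$, $j\ge1$, with $\rho_j\ge-1/j$, such that
\[
\lim_{j\to+\infty}\Sm(k,\rho_0+\rho_j)=\Sigma(k)\qquad\mbox{for almost every }k>0.
\]
\end{theorem}

Conversely, an almost everywhere limit of lossless scattering matrices is a measurable target, so the description of these limits is complete. In the next statement, the coefficient $\rho+i\sigma/k$ corresponds to the damped wave equation $(1+\rho)\partial_t^2u+\sigma\partial_tu=\Delta u$.

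\begin{theorem}\label{ThUniform}
Let $\Sigma$ be a continuous target on a band $I$ and let $\eps\in(0;1)$. There are real valued $\rho,\sigma\in\mL^\infty(\Om)$, with bounded supports disjoint from $K$, such that $\rho\ge-\eps$, $0\le\sigma\le\eps(1+\rho)$ and
\[
\|\Sm(k,\rho_0+\rho+i\sigma/k)-\Sigma(k)\|\le\eps\qquad\mbox{for all }k\in I\mbox{ and all objects }\rho_0.
\]
\end{theorem}

\textbf{Invisibility.\quad}The choice $\Sigma(k)=\Sm(k,0)$ gives cloaks in reflection and transmission, phases included, for all the modes.

\textbf{Relative invisibility.\quad}With $\Sigma(k)=\Sm(k,\tilde\rho)$, $\tilde\rho$ real, the object $\rho_0$ is disguised as $\tilde\rho$.

\textbf{Filters and converters.\quad}The target may be a perfect mirror on one interval, a permutation of the modes on the next, and so on. By dominated convergence, Theorem \ref{ThLossless} gives $\Sm(\cdot,\rho_0+\rho_j)a\to\Sigma a$ in $\mL^2(0;+\infty)$ for every square integrable $k\mapsto a(k)$, that is for every incident pulse.

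The conditions on $\rho$ cannot be improved in the following sense.

\begin{theorem}\label{ThNo}
Let $\mathscr O\subset\Om$ be a bounded open set and let $\rho_0\in\mL^\infty(\mathscr O)$ be real and non zero. Let $\rho_j\in\mL^\infty(\Om)$, $j\ge1$, be real, with bounded supports, and such that $\rho_j\ge-1$ in $\Om$ and $\rho_j=\rho_0$ in $\mathscr O$. Assume that one of the following holds:\\
i) $\rho_j\ge0$ for all $j$;\qquad ii) the supports of the $\rho_j$ lie in a fixed bounded set.\\
Then the set of $k>0$ such that $T(k,\rho_j)\to1$ has measure zero.
\end{theorem}

\subsection{The method of quasi-solutions}\label{ParQuasi}

Until the end of Section \ref{SecPhase}, we work on a band $I$. We set $N_*=\max_IN$ and $I_j=I\cap(j\pi;+\infty)$ for $0\le j<N_*$, and we write $n=1+\rho$ for the index.

A \textit{profile} is a smooth index $n(y)\ge1$ independent of $x$. The Neumann eigenvalues $\kappa_0^2>\kappa_1^2>\dots$ of $\partial_y^2+k^2n$ are simple and nondecreasing with respect to $n$. Let $\phi_m$ be the real normalised eigenfunctions such that $\phi_m(0)>0$. All these quantities depend smoothly on parameters. The mode $m$ \textit{propagates} if $\kappa_m^2>0$. Then $(2\kappa_m)^{-1/2}e^{\pm i\kappa_m(x-x_0)}\phi_m(y)$, with $\kappa_m>0$, is the right-going or left-going wave of amplitude one at $x_0$. In each statement below, finitely many modes are \textit{in use}, each of them for $k$ in a compact subset of $I$, given in advance, on which it propagates. Estimates are uniform with respect to such $k$.

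A \textit{cell} is a rectangle $(x_-;x_+)\times(0;1)$ endowed with a bounded real index $n$, two end profiles $n_\pm$ and a bounded weight $\chi\ge0$, all independent of $k$. A \textit{quasi-solution} is a function $u$ of class $\mH^2$ in the cell, with $\partial_yu=0$ on the walls, whose Cauchy data at $x_\pm$ are those of a combination of propagating waves of the profile $n_\pm$. Its \textit{cost} is
\[
\mathcal E(u)=\int\chi|u|^2+\chi^{-1}|\Delta u+k^2nu|^2,
\]
where the residual $\Delta u+k^2nu$ is required to vanish on $\{\chi=0\}$. Consider a linear isometric law, depending on $k$, which gives the amplitudes of the waves leaving the cell in terms of those of certain entering waves. The cell \textit{realises this law with accuracy} $\eta$ if $\chi\le\eta n$ and if, for each $k$ and each admitted vector of entering amplitudes of norm at most one, there is a quasi-solution of cost at most $\eta$ having exactly the prescribed amplitudes. We will often use three rules.

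\textit{Gluing.} If two adjacent cells have the same profile and the same amplitudes at their junction, the quasi-solutions glue and the costs add up. Moreover, $\sqrt{\mathcal E}$ is a seminorm, so a superposition of $p$ quasi-solutions of cost at most $\eta$ has cost at most $p^2\eta$.

\textit{Conjugation.} We have $\mathcal E(\overline u)=\mathcal E(u)$. Thus a cell which turns right-going amplitudes $c$ at $x_-$ into right-going amplitudes $c'$ at $x_+$ also turns left-going amplitudes $\overline{c'}$ at $x_+$ into left-going amplitudes $\overline c$ at $x_-$.

\textit{Correction.} Let $n=n(x)\ge1$, and let $f(x)\varphi_m(y)$ be an exact solution whose Cauchy data are within $\delta$ of the prescribed ones. Suppose that $n$ and $f$ are $O(1)$ within distance one of the ends. We correct the data by adding a function of $\mH^2$ norm $O(\delta)$ supported in that zone, and we take $\chi=\delta$ there. The accuracy is then $O(\delta)$.

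\begin{proposition}\label{PropStab}
Assume that a cell with $n_\pm=1$ realises the law $b=\Sigma(k)a$, $k\in I$, with accuracy $\eta$. Here $\Sigma$ is a continuous target and $a$, $b$ are as in (\ref{Asym}). Assume that the quasi-solutions vanish on $K$, which is contained in the closure of the cell, and that $\chi>0$ in a non-empty open set. Extend $\rho=n-1$ and $\chi$ by zero, and let $\rho_0$ be an object. Then
\begin{equation}\label{Stab1}
\|\Sm(k,\rho_0+\rho+it\chi/k^2)-\Sigma(k)\|^2\le(t+t^{-1})\,\eta\qquad\forall k\in I,\ t>0.
\end{equation}
Moreover, there is $\tau\in[0;1]$ such that, with $C$ depending only on $I$,
\begin{equation}\label{Stab2}
\int_I\|\Sm(k,\rho_0+\rho+\tau\chi)-\Sigma(k)\|^2\,dk\le C\sqrt\eta.
\end{equation}
\end{proposition}
\begin{proof}
Let $|a|\le1$. Extend the corresponding quasi-solution $u$ to $\Om$ by (\ref{Asym}) and call $r$ its residual. Let $u+v$ be the exact solution with data $a$ for the coefficient in (\ref{Stab1}). Then $v$ is outgoing, with amplitudes $(\Sm-\Sigma)a$. Since $\rho_0u=0$, it satisfies
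\[
\Delta v+k^2(1+\rho_0+\rho)v+it\chi v=-f,\qquad f:=r+it\chi u.
\]
Multiplying by $\overline v$, integrating and taking the imaginary part, we get
\[
\frac12|(\Sm-\Sigma)a|^2+t\int\chi|v|^2\le\int|f|\,|v|\le t\int\chi|v|^2+\frac1{4t}\int\chi^{-1}|f|^2.
\]
As $\chi^{-1}|f|^2\le2\chi^{-1}|r|^2+2t^2\chi|u|^2$, this gives (\ref{Stab1}).

Fix $k$ and set $\Sm_\tau=\Sm(k,\rho_0+\rho+\tau\chi)$. For $\im\tau>0$, the problem is uniquely solvable and $\Sm_\tau$ is an analytic family of contractions. By the analytic Fredholm theorem, unique solvability and analyticity persist at all real $\tau$ outside a discrete set. Therefore
\[
\Sm_i=\int_\R\Sm_\tau\,\frac{d\tau}{\pi(1+\tau^2)}.
\]
Since $\Sm_\tau$ is a contraction and $\Sigma$ is unitary, the Hilbert--Schmidt norm satisfies $\|\Sm_\tau-\Sigma\|_{\rm HS}^2\le2\re{\rm tr}(\Sigma^*(\Sigma-\Sm_\tau))$. The right hand side is affine in $\Sm_\tau$, so
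\[
\int_\R\|\Sm_\tau-\Sigma\|^2\,\frac{d\tau}{\pi(1+\tau^2)}\le4N\|\Sm_i-\Sigma\|\le C\sqrt\eta
\]
by (\ref{Stab1}) with $t=k^2$. The integrand is continuous in $(k,\tau)$ outside a closed null set. Integrating over $I$ and using Fubini's theorem, we find $\tau\in[0;1]$ satisfying (\ref{Stab2}).
\end{proof}

\section{Broadband mode converters}\label{SecConv}

From now on, $\theta$ is a smooth nondecreasing function equal to $0$ near $(-\infty;0]$ and to $1$ near $[1;+\infty)$.

\subsection{Slow transitions}

\begin{lemma}\label{LemAdia}
Let $n_\pm$ be two profiles such that $n_-\le n_+$ or $n_+\le n_-$, and consider modes which propagate for the smaller one. For every $\eta>0$, there is a cell with $n\ge1$ and end profiles $n_\pm$ which, with accuracy $\eta$, transmits each of these modes and multiplies its amplitude by a factor $e^{i\alpha_m(k)}$. The function $\alpha_m$ is real and smooth on the set of $k>0$ where the mode propagates.
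\end{lemma}
\begin{proof}
Take $n=n_-+\theta(X)(n_+-n_-)$ with $X=\delta x\in(0;1)$. Let $\kappa_m(X)>0$ and $\phi_m(X,y)$ be associated with the profile at $X$, and set $v_0=(2\kappa_m)^{-1/2}\phi_m$. Since $\kappa_m\int_0^1v_0^2\,dy$ is constant, the Neumann problem
\[
(\partial_y^2+k^2n-\kappa_m^2)v_1=-i(2\kappa_m\partial_Xv_0+v_0\,\partial_X\kappa_m)
\]
has a unique solution orthogonal to $\phi_m$. It is smooth and vanishes near $X=0$ and $X=1$. The function $u=(v_0+\delta v_1)\exp(i\delta^{-1}\int_0^X\kappa_m)$ has residual $O(\delta^2)$. With $\chi=\delta^2$, its cost is $O(\delta)$. We take $\delta$ small and $\alpha_m=\delta^{-1}\int_0^1\kappa_m\,dX$.
\end{proof}

\subsection{A controllability result}

In $\mL^2(\R)$, with variable $Y$, set
\[
P=-\frac ik\,\partial_Y,\qquad H=\frac k2\,(P^2+Y^2).
\]
The eigenfunctions of $H$ are $\psi_m^k(Y)=k^{1/4}\psi_m(\sqrt k\,Y)$, where the $\psi_m$ are the normalised Hermite functions, taken positive near $-\infty$. The eigenvalues $m+1/2$ do not depend on $k$, which is the reason for working with this operator. Consider the equation
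\begin{equation}\label{Schr}
i\partial_xv=Hv-kV(x,Y)v.
\end{equation}
A \textit{control} of length $X>0$ is a finite sum $V$ of terms $g(x)\cos(sY+s')$, with real $g\in\mC_0^\infty(0;X)$ and real $s$, $s'$, all independent of $k$. Multiplication by $V$ is bounded in the domain of each power of $H$. By Duhamel's formula, the flow of (\ref{Schr}) is unitary, is strongly continuous in $k$, and preserves the Schwartz class with bounds uniform in $k\in I$.

\begin{proposition}\label{PropControl}
Let $U:I\to{\rm U}(M)$ be continuous and let $\eta>0$. There is a control, of some length $X$, such that for all $k\in I$ and all $c\in\Cplx^M$ with $|c|\le1$, the solution of (\ref{Schr}) with $v(0)=\sum_{m<M}c_m\psi_m^k$ satisfies
\[
\Big\|v(X)-\sum_{m<M}(U(k)c)_m\psi_m^k\Big\|_{\mL^2(\R)}\le\eta.
\]
\end{proposition}
\begin{proof}
The maps $v(0)\mapsto v(X)$ associated with all the controls form a semigroup of isometries of the Banach space $\mathcal X=\mC^0(I;\mL^2(\R))$. Its closure $\mathcal G$ for the strong operator topology is also a semigroup. Let $\mathfrak g$ be the set of bounded operators of $\mathcal X$ given by a family $B=(B(k))_{k\in I}$ of selfadjoint operators and such that $e^{itB}\in\mathcal G$ for all $t\in\R$. By the Lie product formulas for bounded operators, $\mathfrak g$ is a real vector space stable under $(B,B')\mapsto i[B,B']$. It is also stable under strong limits of bounded sequences. Note that the selfadjoint families in $\mathfrak g+i\mathfrak g$ belong to $\mathfrak g$.

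$\star$ Take $V=\delta^{-1}g(x/\delta)\cos(sY+s')$, with $g\in\mC_0^\infty(0;1)$ and $X=\delta$. For Schwartz data, Duhamel's formula gives $v(X)=\exp(ik\cos(sY+s')\int g)\,v(0)+O(\delta)$ uniformly in $k$. By density, we infer that $k\cos(sY+s')\in\mathfrak g$.

Taking $V=0$ and using that $e^{-4i\pi H}={\rm Id}$ for every $k$, we see that $e^{itH}\in\mathcal G$ for all $t\in\R$. Thus $\mathfrak g$ is stable under conjugation by $e^{itH}$. Since $e^{itH}Ye^{-itH}=Y\cos t+P\sin t$, we obtain
\[
kW(\zeta)\in\mathfrak g+i\mathfrak g\quad\forall\zeta\in\R^2,\qquad\mbox{ where }W(\zeta):=e^{i(\zeta_1Y+\zeta_2P)}.
\]
$\star$ From $[Y,P]=i/k$, we get the Weyl relation
\[
[kW(\zeta),kW(\xi-\zeta)]=-2ik^2\sin\Big(\frac{\zeta_1\xi_2-\zeta_2\xi_1}{2k}\Big)W(\xi).
\]
Hence $k^2\sin(s/k)W(\xi)\in\mathfrak g+i\mathfrak g$ for all $s\in\R$ and $\xi\ne0$. The functions $k^2\sin(s/k)$ span a dense subspace of $\mC^0(I)$. Indeed, by differentiation at $s=0$, their closed span contains the product of $k$ by any polynomial in $k^{-2}$. Consequently
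\begin{equation}\label{InLie}
g(k)W(\xi)+\overline{g(k)}\,W(-\xi)\in\mathfrak g\qquad\forall g\in\mC^0(I),\ \xi\ne0.
\end{equation}
$\star$ Let $B(k)$ be a continuous family of hermitian matrices, acting on ${\rm span}(\psi_0^k,\dots,\psi_{M-1}^k)$ and extended by zero. The Fourier--Weyl inversion formula \cite[Chap.~1]{Fo} reads
\[
B(k)=\frac1{2\pi k}\int_{\R^2}{\rm tr}\big(B(k)W(-\xi)\big)\,W(\xi)\,d\xi.
\]
The trace is continuous in $(k,\xi)$ and has Gaussian decay in $\xi$, uniformly in $k$. So $B$ is the strong limit of a bounded sequence of Riemann sums made of terms (\ref{InLie}), and $B\in\mathfrak g$. Finally, the group $\mC^0(I;{\rm U}(M))$ is connected, hence generated by the $e^{iB}$. Therefore $U$, extended by the identity, belongs to $\mathcal G$.
\end{proof}

\subsection{Construction of the converters}

\begin{proposition}\label{PropConv}
Let $n_\pm\ge1$ be constants, let $U:I\to{\rm U}(M)$ be continuous and let $\eta>0$. There is a cell with $n\ge1$ and end profiles $n_\pm$ which realises with accuracy $\eta$ the law
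\[
D_-(k)^{-1}c\ \mbox{ right-going at }x_-\quad\longmapsto\quad D_+(k)U(k)c\ \mbox{ right-going at }x_+,
\]
for all $c$ such that $c$ and $U(k)c$ involve only modes in use for $n_-$ and $n_+$ respectively. Here $D_\pm={\rm diag}(e^{i\alpha_m^\pm})$, and $\alpha_m^\pm$ is real and smooth for $k^2n_\pm>m^2\pi^2$.
\end{proposition}
\begin{proof}
Let $V$, $X$, $v$ be given by Proposition \ref{PropControl}, with $v$ extended as a solution of (\ref{Schr}) to $-1\le x\le X+1$. For $\delta>0$ small, on this range of $x$, set
\[
Y=\frac{y-1/2}{\sqrt\delta},\qquad n_\delta(y)=\frac{1-(y-1/2)^2}{\delta^2},\qquad n=n_\delta+\frac2\delta\,V(x,Y).
\]
Below, norms are those of $\mL^2(0;1)$ at fixed $x$. The terms $O(\cdot)$ may depend on $V$ and $M$, while $C$ depends only on $I$. By (\ref{Schr}),
\[
e^{-ikx/\delta}(\Delta+k^2n)(e^{ikx/\delta}v)=\frac{2k}\delta(i\partial_xv-Hv+kVv)+\partial_x^2v=\partial_x^2v.
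\]
Let $\zeta\in\mC_0^\infty(0;1)$ be equal to one near $1/2$. Since $v$ is in the Schwartz class, the function
\[
u_0=(\delta/2k)^{1/2}\,\delta^{-1/4}\,e^{ikx/\delta}\zeta(y)\,v(x,Y)
\]
has norm at most $C\delta^{1/2}$ and residual $O(\delta^{1/2})$.

We have $\partial_y^2+k^2n_\delta=k^2\delta^{-2}-2k\delta^{-1}H$. By the min-max principle, the eigenvalue of rank $m$ of $H$ on $|Y|<1/(2\sqrt\delta)$ with Neumann conditions tends to $m+1/2$. Moreover, the truncated Hermite functions solve this eigenvalue problem up to exponentially small terms. Thus, for the profile $n_\delta$ and $m<M$,
\begin{equation}\label{Harm}
\kappa_m=k/\delta-(m+1/2)+O(\delta),\qquad\phi_m=\delta^{-1/4}\zeta(y)\psi_m^k(Y)+O(\delta).
\end{equation}
In $x<0$ and $x>X$ respectively, we have the exact solutions
\[
u_-=\sum_mc_m\frac{e^{i\kappa_mx}}{\sqrt{2\kappa_m}}\phi_m,\qquad u_+=e^{ikX/\delta}\sum_m(Uc)_m\frac{e^{i\kappa_m(x-X)}}{\sqrt{2\kappa_m}}\phi_m.
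\]
Write $u_\pm-u_0=(\delta/2k)^{1/2}e^{ikx/\delta}d_\pm$. From (\ref{Harm}) and Proposition \ref{PropControl}, we get $\|d_-\|=O(\delta)$ on $(-1;0)$, $\|d_+\|\le\eta+O(\delta)$ on $(X;X+1)$, and $\|\partial_xd_\pm\|=O(1)$. Define
\[
u=u_0+\theta(-x)(u_--u_0)+\theta(x-X)(u_+-u_0).
\]
Its residual is $O(\delta^{1/2})$ for $x<X$ and has norm at most $C\eta\delta^{-1/2}+O(\delta^{1/2})$ for $x>X$. Take $\chi=1$ for $x<X$ and $\chi=\eta/\delta$ for $x>X$. Then $\mathcal E(u)\le C\eta+O(\delta+\delta^2/\eta)$.

We fix $\delta$ so small that this cost is at most $2C\eta$, that $\chi\le\eta n$, $n\ge1$ and $n_\delta\ge n_\pm$. It remains to connect $n_\delta$ to $n_-$ and $n_+$ with Lemma \ref{LemAdia} and to rename $\eta$.
\end{proof}

We call such a cell a \textit{converter}. It is convenient to view $D_\pm$ as two \textit{phase plates}, crossed in either direction, on both sides of an ideal converter. By conjugation, the latter acts as
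\begin{equation}\label{Ideal}
c\mapsto Uc\ \mbox{ on right-going waves},\qquad\overline{Uc}\mapsto\overline c\ \mbox{ on left-going waves}.
\end{equation}
We will specify $U(k)$ only on an orthonormal family, with orthonormal images, both continuous in $k$. Since vector bundles over an interval are trivial, such data extend to a continuous unitary matrix. We denote by $e_m$ the amplitude vector of the mode $m$.

\section{Reaching the target up to phases}\label{SecCav}

\subsection{Ramps}

Let $\nu_*>1$, let $\mu$ be a smooth positive function on $[1;\nu_*]$, let $q\ge1$ be an integer and let $L$ be large. The \textit{rising ramp} of density $\mu$ is the cell whose index $n=q^2\nu(x)$ increases from $q^2$ to $q^2\nu_*$ according to $dx=(L/q)\,\mu(\nu)\,d\nu$. The \textit{falling ramp} is its mirror image. We label the mode $m$ by $\om=m\pi/q$, and we set
\[
s=\frac{\om^2}{k^2},\qquad F_\mu(s)=\int_1^{\nu_*}(\nu-s)_+^{1/2}\,\mu(\nu)\,d\nu.
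\]
We also use the notation $F_\mu$ when $\mu$ changes sign.

\begin{lemma}\label{LemRamp}
With an accuracy which tends to zero as $L\to+\infty$, a ramp realises the following law.\\
$\bullet$ If $0\le s<1$, the mode is transmitted with the factor $e^{iLkF_\mu(s)}$.\\
$\bullet$ If $1<s<\nu_*$, the mode entering by the end of high index is reflected with the factor $-ie^{2iLkF_\mu(s)}$.\\
For fixed $q$, this is uniform when $k\in I$, when $s$ stays away from $1$ and $\nu_*$, and when $\mu$ and $1/\mu$ stay bounded in $\mC^\infty$.
\end{lemma}
\begin{proof}
The function $f(x)\varphi_m(y)$ is an exact solution if $f''+\kappa^2f=0$, where $\kappa^2=q^2k^2(\nu(x)-s)$ is a smooth function of $x/L$. The integral of $\kappa$ over $\{\kappa^2>0\}$ equals $LkF_\mu(s)$. We use the classical WKB approximations with error bounds \cite[Chap.~6 and 11]{Ol}, for a rising ramp.

If $s<1$, there is a solution whose Cauchy data at both ends are those of $(2\kappa)^{-1/2}\exp(i\int^x\kappa)$ up to $o(1)$. If $1<s<\nu_*$, there is one simple turning point $x_t$. Then there is a solution whose Cauchy data are $o(1)$ at the left end and are, up to $o(1)$, those of $\kappa^{-1/2}\cos(\int_{x_t}^x\kappa-\pi/4)$ at the right end. The errors are uniform under the stated conditions. We conclude with the correction rule. The other cases follow by symmetry and conjugation.
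\end{proof}

\begin{lemma}\label{LemAbel}
i) For real $G\in\mC_0^\infty(1;\nu_*)$, the smooth function $\mu_G(\nu)=\frac2\pi\int_0^{+\infty}G''(\nu+t)\,t^{-1/2}\,dt$ satisfies
\begin{equation}\label{Interp}
F_{\mu_G}=G\ \mbox{ on }[1;\nu_*],\qquad\|\mu_G\|_\infty\le3\,\|G'\|_\infty^{1/2}\,\|G''\|_\infty^{1/2}.
\end{equation}
ii) Given $s_*>2$, there are $\nu_*>s_*$, $A>0$ and a smooth positive $\mu_0$ on $[1;\nu_*]$ such that $F_{\mu_0}(s)=A-\pi\sqrt s$ for $s\in[2;s_*]$.
\end{lemma}
\begin{proof}
i) Since $\int_s^t(\nu-s)^{1/2}(t-\nu)^{-1/2}d\nu=\pi(t-s)/2$, Fubini's theorem gives $F_{\mu_G}(s)=\int_s^{+\infty}(t-s)G''(t)\,dt=G(s)$. Next, split the integral defining $\mu_G$ at $t=d$ and integrate by parts for $t>d$. This gives $|\mu_G|\le\frac4\pi(d^{1/2}\|G''\|_\infty+d^{-1/2}\|G'\|_\infty)$, and we optimise in $d$.

ii) Set $A=2\sqrt{\nu_*}$. For $\mu=1/\nu$ and $1\le s\le\nu_*$, a direct computation gives
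\[
F_\mu(s)-(A-\pi\sqrt s)=2(\sqrt{\nu_*-s}-\sqrt{\nu_*})+2\sqrt s\,\arcsin\sqrt{s/\nu_*}.
\]
This tends to zero in $\mC^2([1;s_*+1])$ as $\nu_*\to+\infty$. Let $G$ be its product with a fixed function of $\mC_0^\infty(1;s_*+1)$ equal to one on $[2;s_*]$. Then $\mu_G$ vanishes for $\nu\ge s_*+1$ and tends to zero uniformly. So $\mu_0=1/\nu-\mu_G$ is suitable for large $\nu_*$.
\end{proof}

Choose $0<k_-<k_+$ such that $I\subset(k_-;k_+)$. Then choose a set $\Pi\subset\pi\N$ of $8N_*$ numbers $\varpi$ such that the intervals $[\varpi^2/k_+^2;\varpi^2/k_-^2]$ are pairwise disjoint and contained in $(2;s_*)$ for some $s_*$. We fix the corresponding $\nu_*$, $A$ and $\mu_0$. They depend only on $I$.

\subsection{Cavities}\label{ParCav}

Let $G\in\mC_0^\infty(2;s_*)$ be real and such that $|\mu_G|<\mu_0$. A \textit{cavity} consists of a rising ramp of density $\mu_0-\mu_G$, a converter with $n_\pm=q^2\nu_*$, and a falling ramp of density $\mu_0+\mu_G$. Thanks to the opposite signs, the total length $2(L/q)\int\mu_0$ of the ramps does not depend on $G$. Neither does the phase $2LkF_{\mu_0}(s)$ gained by a mode with $s<1$ which crosses both of them.

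A mode with $2<s<s_*$ is trapped. If it leaves the ideal converter to the right (sign $+$) or to the left (sign $-$), it comes back multiplied by the \textit{return factor}
\begin{equation}\label{Return}
-i\exp\Big(2i\alpha_m^\pm(k)+2iL\big(Ak-\pi\om\pm kG(\om^2/k^2)\big)\Big).
\end{equation}
Two observations will be used.

\textit{Tuning.} Suppose that each trapped mode is used on one side only, and that the compact sets described by $\om^2/k^2$ for the different modes are disjoint. Adding $G_1/L$ to $G$ multiplies (\ref{Return}) by $\exp(\pm2ikG_1(\om^2/k^2))$. In this way we can add to the phase of each return factor any smooth function of $k$ independent of $L$. We can also add any constant, even one depending on $L$, after reducing it modulo $2\pi$. The function $G_1$ stays bounded in $\mC_0^\infty(2;s_*)$, so the densities change by $O(1/L)$ and Lemma \ref{LemRamp} applies uniformly.

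\textit{Pairs.} With two distinct modes $m$, $m'$, we associate the unit vector $f=(e_m+ie_{m'})/\sqrt2$. It is orthogonal to $\overline f$. If the two return factors are equal, a wave which leaves as $f$ comes back as a multiple of $f$. By (\ref{Ideal}), its next step is governed by the relation of $U$ which involves $\overline f$, and this can be prescribed independently. So the wave does not have to retrace its path.

\begin{proposition}\label{PropCore}
Let $\Sigma$ be a continuous target on $I$ and let $\eta>0$. There are a cell with $n\ge1$, $n_\pm=1$, and a continuous family of diagonal unitary matrices $D(k)$, such that the cell realises the law $b=D\Sigma Da$ with accuracy $\eta$.
\end{proposition}
\begin{proof}
The map $Q\mapsto Q^\top Q$ is a locally trivial fibration of ${\rm U}(2N)$ over the set of symmetric unitary matrices. Hence $\Sigma=Q^\top Q$ with $Q$ unitary and continuous on $I$.

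We take a cavity with $q=1$ and use $4N_*$ trapped modes with labels in $\Pi$. We regard the columns $Q_j^{\rm l}$, $Q_j^{\rm r}$, $j<N$, of $Q$ as amplitude vectors carried by the first $2N$ of these modes. The last $2N_*$ modes form pairs, with vectors $f_j$. The converter, of accuracy $\eta$, is defined by
\[
Ue_j=Q_j^{\rm l},\qquad Uf_j=Q_j^{\rm r},\qquad U\overline{f_j}=e_j,\qquad j<N(k).
\]
Once it is fixed, we tune $G=G_1/L$ so that all return factors equal $e^{2iLAk}$, on the right for the modes carrying $Q$ and on the left for the pairs.

The mode $j$ incident from the left crosses the rising ramp and leaves the converter as a multiple of $Q_j^{\rm l}$. The mode $j$ incident from the right crosses the falling ramp and becomes a left-going multiple of $f_j$. It then returns and leaves the converter as a multiple of $Q_j^{\rm r}$. Thus the data $a$ produce the right-going trapped wave $Qda$, where $d(k)$ is diagonal, unitary and continuous. This wave comes back as
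\[
e^{2iLAk}Qda=\overline{Qd\,\overline b},\qquad\mbox{ where }b:=e^{2iLAk}\,d\,Q^\top Q\,d\,a.
\]
From there on, we use the complex conjugate of the path followed by the data $\overline b$. It ends with the outgoing amplitudes $b$. This gives the law with $D=e^{iLAk}d$.

The converter is crossed at most four times, and the accuracy of the ramps tends to zero as $L\to+\infty$. So the accuracy is $C\eta$ for large $L$, and we rename $\eta$.
\end{proof}

\section{Phase shifters and proof of the approximation theorems}\label{SecPhase}

A \textit{phase shifter} with phases $\vartheta_j:I_j\to\R$, $j<N_*$, is a cell with $n_\pm=1$ which turns $w_j^+$ at its left end into $e^{i\vartheta_j(k)}w_j^+$ at its right end. By conjugation, it also turns $w_j^-$ into $e^{i\vartheta_j(k)}w_j^-$. The phases are invariant under translation of the cell and add up under gluing.

\subsection{Delay lines}

In the next statement, it is essential that $L$ can be chosen after the $\vartheta_j$.

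\begin{proposition}\label{PropDelay}
There is $c_0>0$, depending only on $I$, with the following property. For $j<N_*$, let $\Psi_j$ and $\vartheta_j$ be smooth real functions on $I_j$ such that $\Psi_j'>c_0$. Let $\eta>0$. For all $L$ large enough, there is a phase shifter of accuracy $\eta$, with $n\ge1$, whose phases are $L\Psi_j+\vartheta_j$.
\end{proposition}
\begin{proof}
For $0\le\om<k$, define
\[
\Phi(k,\om)=\sqrt{k^2-\om^2}+2kF_{\mu_0}(\om^2/k^2)+4Ak,\qquad\ell_0=1+2\int_1^{\nu_*}\mu_0\,d\nu.
\]
The quantity $c_0:=\partial_k\Phi(k,0)$ does not depend on $k$, and $\partial_k\Phi\ge k/\sqrt{k^2-\om^2}$. Extend $\Psi_j$ and $\vartheta_j$ smoothly to a compact neighbourhood $I_j'\subset(j\pi;+\infty)\cap(k_-;k_+)$ of $I_j$ on which $\Psi_j'>c_0$.

$\star$ \textit{Routes.} Take real functions $\zeta\in\mC_0^\infty(-2/3;2/3)$ and $\tilde\zeta\in\mC_0^\infty(-3/4;3/4)$ such that $\sum_{l\in\mathbb Z}\zeta(\cdot-l)^2=1$ and $\tilde\zeta=1$ on $[-2/3;2/3]$. Let $h>0$ be small. A \textit{route} is a couple $p=(j,l)$ such that
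\[
J_p:=I_j\cap[h(l-2/3);h(l+2/3)]\ne\emptyset.
\]
Then $\tilde J_p:=[h(l-3/4);h(l+3/4)]$ is contained in $I_j'$. By the intermediate value theorem, there is $\om_p^*\in(0;hl)$ such that $\partial_k\Phi(hl,\om_p^*)=\Psi_j'(hl)$. As $\Psi_j'$ is bounded, there is $\gamma>0$ independent of $h$ such that $\om_p^*<(1-\gamma)k$ on $\tilde J_p$.

Index the elements of $\Pi$ as $\varpi(j,l\bmod2,r)$, with $r=1,\dots,4$. Given $h$, we choose a large integer $q\ge1/h$ and pairwise distinct labels $\om_p$, $\om_p^r$ in $(\pi/q)\N$. We take them so close to $\om_p^*$ and $\varpi(j,l\bmod2,r)$ respectively that:\\[3pt]
a) $\om_p\le(1-\gamma)k$ on $\tilde J_p$, and $|\partial_k\Phi(hl,\om_p)-\Psi_j'(hl)|\le h$;\\[3pt]
b) the intervals $\{(\om_p^r/k)^2\,|\,k\in\tilde J_p\}$ are pairwise disjoint and contained in $(2;s_*)$.\\[3pt]
Property b) can be achieved because, for fixed $j$, the $\tilde J_p$ with $l$ of a given parity are disjoint.

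$\star$ \textit{The leading part of the mirrors.} On $\tilde J_p$, set
\[
E_p(k)=\Psi_j(k)+\ell_0\,\beta_j(k)/q-\Phi(k,\om_p)-c_p,
\]
where the constant $c_p$ is such that $E_p(hl)=0$. By a), we have $|E_p''|\le C$, then $|E_p'|\le Ch$ and $|E_p|\le Ch^2$, with $C$ independent of $h$ and $q$. Thanks to b), we can define $G_0\in\mC_0^\infty(2;s_*)$ by
\[
2k\,G_0\big((\om_p^r/k)^2\big)=\tilde\zeta(k/h-l)\,E_p(k)\qquad\mbox{ for }k\in\tilde J_p,\ r=1,2,
\]
and $G_0=0$ elsewhere. Then $\|G_0'\|_\infty\le Ch$ and $\|G_0''\|_\infty\le C$. So (\ref{Interp}) gives $\|\mu_{G_0}\|_\infty\le C\sqrt h$. We now fix $h$, and with it $q$ and the labels, so that $|\mu_{G_0}|\le\mu_0/2$.

$\star$ \textit{The cell.} Let $e_p$ be the vector of the mode with label $\om_p$. Let $f_p$ and $g_p$ be the vectors of the pairs $(\om_p^1,\om_p^2)$ and $(\om_p^3,\om_p^4)$. From left to right, the cell consists of:\\[3pt]
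1) a converter from the index $1$ to the index $q^2$, with $U_1(k)e_j=\sum_l\zeta(k/h-l)\,e_{(j,l)}$ for $k\in I_j$;\\[3pt]
2) a homogeneous piece of index $q^2$ and length $L/q$;\\[3pt]
3) a cavity with $G=G_0+G_1/L$, whose converter satisfies $U_2e_p=f_p$, $U_2\overline{g_p}=\overline{f_p}$, $U_2g_p=e_p$;\\[3pt]
4) a converter from the index $q^2$ to the index $1$, with matrix $U_1(k)^{-1}$.\\[3pt]
The modes attached to $p$ are in use for $k\in J_p$. The three converters have accuracy $\eta$ and are fixed independently of $L$. The total length is $L\ell_0/q$ plus a constant.

The incident mode $j$ is split among the routes $p=(j,l)$. In the cavity, the wave $e_p$ becomes $f_p$ and is reflected on the right. It then becomes a left-going wave $g_p$, is reflected on the left, becomes $e_p$ again and exits to the right. Apart from the two return factors, its phase with respect to $w_j^+$ over the whole cell is
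\[
L\Big(\sqrt{k^2-\om_p^2}+2kF_{\mu_0}(\om_p^2/k^2)-\ell_0\,\beta_j/q\Big)+t_p(k).
\]
Here $t_p$ collects the phase plates and the lengths of the converters. It is smooth and independent of $L$. By (\ref{Return}) and the definition of $G_0$, we can tune $G_1$ so that for $k\in J_p$ the return factors are
\[
\exp\big(i(2LAk+LE_p+Lc_p+\vartheta_j-t_p)\big)\ \mbox{ for }\om_p^1,\ \om_p^2,\qquad\exp(2iLAk)\ \mbox{ for }\om_p^3,\ \om_p^4.
\]
The total phase along the route is then
\[
L\big(\Phi(k,\om_p)-\ell_0\,\beta_j/q+E_p+c_p\big)+\vartheta_j=L\Psi_j+\vartheta_j.
\]
It does not depend on $l$, so the last converter recombines the routes into the mode $j$. Each converter is crossed at most three times, and the accuracy of the ramps tends to zero as $L\to+\infty$. The accuracy is therefore $C\eta$ for large $L$, with $C$ an absolute constant, and we rename $\eta$.
\end{proof}

\subsection{Cancelling the delay}

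The following lemma is the only place where the index is smaller than one.

\begin{lemma}\label{LemFast}
Let $B\in\R$ and $\eta>0$. There is a phase shifter of accuracy $\eta$, with $|n-1|\le\eta$, whose phases are $\vartheta_0=-Bk$ and $\vartheta_j=0$ for $j\ge1$.
\end{lemma}
\begin{proof}
Set $g(y)=-2B(1-2\sum_{1\le j<N_*}\cos(2j\pi y))$. Then $k^2\int_0^1g\varphi_j^2\,dy=2\beta_j\vartheta_j$ for $j<N_*$. Hence the Neumann problem
\[
v_j''+j^2\pi^2v_j=(2\beta_j\vartheta_j-k^2g)\varphi_j
\]
has a solution orthogonal to $\varphi_j$. For $0<x<1/\delta$, take $n=1+\delta\,\theta'(\delta x)g(y)$ and
\[
u=(2\beta_j)^{-1/2}e^{i\beta_jx+i\vartheta_j\theta(\delta x)}\big(\varphi_j+\delta\,\theta'(\delta x)v_j\big).
\]
The residual is $O(\delta^2)$. With $\chi=\delta^2$, the cost is $O(\delta)$, and we take $\delta$ small.
\end{proof}

\begin{proposition}\label{PropPhase}
For any continuous functions $\vartheta_j:I_j\to\R$, $j<N_*$, and any $\eta>0$, there is a phase shifter of accuracy $\eta$, with $n\ge1-\eta$, whose phases are the $\vartheta_j$.
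\end{proposition}
\begin{proof}
By the correction rule, an empty cell realises phases of size $\eta$ with accuracy $O(\eta)$. So we can assume that the $\vartheta_j$ are smooth. Set
\[
\Psi_j=\ell\,(\beta_j-k)\ \mbox{ for }1\le j<N_*,\qquad\Psi_0=Bk-\sum_{1\le j<N(k)}\Psi_j.
\]
Since $\beta_j'=k/\beta_j>1$ for $j\ge1$, we can fix $\ell$ and then $B$ so large that $\Psi_j'>c_0$ on $I_j$ for all $j<N_*$.

For each $j=1,\dots,N_*-1$, fix a converter of accuracy $\eta$, with $n_\pm=1$, whose matrix exchanges $e_0$ and $e_j$ for $k>j\pi$ and is the identity for $k<j\pi$. This matrix is continuous on $I$. Put two copies of this converter on both sides of an empty piece of length $L\ell$. In that piece, for $k>j\pi$, the signal $j$ travels in the plane mode and the signal $0$ travels in the mode $j$. Gluing these cells, we obtain a phase shifter with phases
\[
-L\Psi_j+t_j\ \mbox{ for }j\ge1,\qquad L\sum_{1\le j<N(k)}\Psi_j+t_0\ \mbox{ for the plane mode},
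\]
where the $t_j$ are smooth and independent of $L$. Now apply Proposition \ref{PropDelay} with $\vartheta_j-t_j$ in place of $\vartheta_j$, and fix $L$ large. After gluing, the phases are $\vartheta_j$ for $j\ge1$ and $\vartheta_0+LBk$. We remove $LBk$ with Lemma \ref{LemFast}. The total accuracy is $C\eta$, with $C$ depending only on $I$.
\end{proof}

\subsection{Going round the object}

\begin{lemma}\label{LemBypass}
For every $\eta>0$, there is a phase shifter of accuracy $\eta$, with $n\ge1$ and with some continuous phases, whose closure contains $K$ and such that $n-1$, $\chi$ and the quasi-solutions vanish near $K$.
\end{lemma}
\begin{proof}
Choose $R,d>0$ such that $[y_0-3d;y_0+3d]\subset(0;1)$ and $K\subset\{|x|<R,\ |y-y_0|>3d\}$. For $|x|<R+1$, take the profile $n=1+tg(y)$, where $g\in\mC_0^\infty(y_0-d;y_0+d)$ is nonnegative and non zero, and $t$ is large. By the min-max principle, $ct\le\kappa_j^2\le Ct$ for $j<N_*$, with $c>0$. For $|y-y_0|>d$, the function $\phi_j$ is a multiple of $\cosh(\sqrt{\kappa_j^2-k^2}\,y)$ or of $\cosh(\sqrt{\kappa_j^2-k^2}\,(1-y))$. Since it is normalised, $\phi_j$ and $\phi_j'$ are exponentially small with respect to $\sqrt t$ for $|y-y_0|\ge2d$.

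Multiply the modes by $\zeta=1-\zeta_1(x)\zeta_2(y)$. Here $\zeta_1\in\mC_0^\infty(-R-1;R+1)$ equals one on $[-R;R]$, while $\zeta_2$ is smooth, vanishes for $|y-y_0|\le2d$ and equals one for $|y-y_0|\ge3d$. Take $\chi=\eta$ on the support of $\nabla\zeta$ and $\chi=0$ elsewhere. The cost tends to zero as $t\to+\infty$. Fix $t$ large, and connect both ends to the index $1$ with Lemma \ref{LemAdia}.
\end{proof}

We can now gather the pieces.

\begin{proof}[Proof of Theorem \ref{ThUniform}]
Glue the cell of Proposition \ref{PropCore} to the right of the cell of Lemma \ref{LemBypass}. For the amplitudes (\ref{Asym}), the resulting law is $b=D\Sigma Da$ with a new continuous diagonal unitary $D={\rm diag}(D^{\rm l},D^{\rm r})$. The entries of $D$ have continuous arguments on $I$. With Proposition \ref{PropPhase}, we add on the left and on the right two phase shifters with factors $(D^{\rm l})^{-1}$ and $(D^{\rm r})^{-1}$.

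Thus, for every $\eta>0$, there is a cell with $n\ge1-\eta$ which satisfies the assumptions of Proposition \ref{PropStab} and such that $n-1$ and $\chi$ vanish near $K$. It does not depend on $\rho_0$. We take $\sigma=\chi$ and apply (\ref{Stab1}) with $t=k$ and $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLossless}]
Let $(I^j)$ be an increasing sequence of bands whose union is $\Lambda$. The set of symmetric unitary matrices of a given size is compact and path connected. Approximating first by step functions, we find continuous targets $\Sigma_j$ on $I^j$ such that $\|\Sigma_j-\Sigma\|_{\mL^2(I^j)}\le2^{-j}$. Apply (\ref{Stab2}) to the cell of the previous proof. Since $\tau\chi\ge0$, this gives a real bounded $\tilde\rho_j\ge-1/j$, with bounded support disjoint from $K$, such that
\[
\|\Sm(\cdot,\rho_0+\tilde\rho_j)-\Sigma_j\|_{\mL^2(I^j)}<2^{-j}.
\]
By truncation and mollification, $\tilde\rho_j$ is the limit in $\mL^2$ of real functions of $\mC_0^\infty(\Om\setminus K)$ which are bounded below by $-1/j$ and supported in a fixed rectangle. Since $\mH^1\subset\mL^4$, the associated Fredholm operators converge in norm. So the scattering matrices converge at each $k$ without trapped mode, hence in $\mL^2(I^j)$ by dominated convergence. We can thus replace $\tilde\rho_j$ by a smooth $\rho_j$ in the above inequality. The errors are summable, which gives the convergence almost everywhere.
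\end{proof}

\begin{remark}
The quasi-solutions vanish near $K$, and the object enters the estimates only through a sign in Green's formula. The same proofs therefore apply to sound hard or sound soft Lipschitz obstacles contained in $K$, with connected complement.
\end{remark}

\begin{remark}
If the two cells given by Lemma \ref{LemFast} are left out, then $\rho\ge0$. On any band, we then approximate $D\Sigma D$, where $D$ multiplies the plane mode on each side by a factor $e^{iBk}$ and leaves the other modes unchanged. So slow materials can do everything up to a pure delay of the plane mode. This delay depends on the accuracy.
\end{remark}

\section{Additional constraints}\label{SecConstraints}

\subsection{Analytic extension}

Let $\rho\ge-1$ be real and vanish for $|x|\ge\ell$. Set $\Om_\ell=(-\ell;\ell)\times(0;1)$ and $f_\pm(v)=\int_0^1v(\pm\ell,y)\,dy$. For $\im k>0$, the Lax--Milgram theorem gives $v_\pm\in\mH^1(\Om)$, analytic in $k$, such that
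\begin{equation}\label{Source}
\int_\Om\nabla v_\pm\cdot\nabla\psi-k^2(1+\rho)v_\pm\psi=f_\pm(\psi)\qquad\forall\psi\in\mH^1(\Om).
\end{equation}
Define $t(k)$ and $r_\pm(k)$ by
\begin{equation}\label{Deftr}
f_+(v_-)=f_-(v_+)=\frac i{2k}\,t,\qquad f_\pm(v_\pm)=\frac i{2k}\,(1+r_\pm).
\end{equation}

\begin{lemma}\label{LemSchur}
We have $|t|^2+|r_\pm|^2\le1$ for $\im k>0$. For almost every $k>0$, the boundary value of $t$ is $e^{2ik\ell}\,T(k,\rho)$.
\end{lemma}
\begin{proof}
Take $v=v_-$ and $\psi=\overline v$ in (\ref{Source}). For $\pm x>\ell$, the mean of $v$ in $y$ is $f_\pm(v)e^{ik(|x|-\ell)}$. These means contribute $-ik(|f_+(v)|^2+|f_-(v)|^2)$ to the left hand side. The rest has the form $X-k^2Y$ with $X,Y\ge0$. Multiplying by $\overline k$ and taking imaginary parts, we get
\[
\im(kf_-(v))\ge|kf_+(v)|^2+|kf_-(v)|^2.
\]
This is the inequality $|t|^2+|r_-|^2\le1$. The case of $r_+$ is symmetric.

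Written with Dirichlet-to-Neumann operators, (\ref{Source}) depends continuously on $k$ up to the real axis. At a point of $\Lambda$ without trapped mode, $v_-$ therefore converges to the outgoing solution. For $x>-\ell$, the latter is the total field associated with the incident wave $\frac i{2k}e^{ik(x+\ell)}$. This gives the boundary value.
\end{proof}

We will use a classical consequence of the Poisson--Jensen inequality \cite[Chap.~II]{Ga}:

(P)\quad If a sequence of analytic functions is uniformly bounded in $\{\im k>0\}$ and if the boundary values tend to zero on a set of positive measure, then the sequence tends to zero locally uniformly.

\subsection{Proof of Theorem \ref{ThNo}}

Assume that $T(k,\rho_j)\to1$ on a set of positive measure, and extend $\rho_0$ by zero.

$\star$ \textit{Case i).} We extend $T$ to $\im k>0$ as $e^{-2ik\ell}t$, which does not depend on the choice of $\ell$. For $k=i\lambda$, $\lambda>0$, the maximum principle shows that $v_\pm$ is positive and nonincreasing with respect to $\rho$. Hence
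\[
0<T(i\lambda,\rho_j)\le T(i\lambda,\rho_0)<T(i\lambda,0)=1.
\]
The last inequality is strict because passing from $0$ to $\rho_0$ decreases $f_+(v_-)$ by $\lambda^2\int\rho_0v_-v_+^0>0$, where $v_+^0$ corresponds to $\rho=0$. By Lemma \ref{LemSchur} and the symmetry $k\mapsto-\overline k$, the function $T(\cdot,\rho_j)$ is of exponential type and bounded by one almost everywhere on $\R$. The Phragm\'en--Lindel\"of principle in the two quadrants gives $|T(\cdot,\rho_j)|\le1$ for $\im k>0$. Then (P) yields $T(i,\rho_j)\to1$, a contradiction.

$\star$ \textit{Case ii).} Fix $\ell$ such that $\overline{\Om_\ell}$ contains $\mathscr O$ and all the supports. By Lemma \ref{LemSchur} and (P), the functions $t$ and $r_\pm$ of $\rho_j$ converge locally uniformly, together with their derivatives, to those of the empty guide, namely $e^{2ik\ell}$ and $0$.

Fix $\lambda\in(0;1]$. Define $c=\cosh(\lambda x)$ and $s=\lambda^{-1}\sinh(\lambda x)$ for $|x|\le\ell$, and extend them continuously by multiples of $e^{-\lambda|x|}$. For $e\in\{c,s\}$, the source $f=(-\Delta+\lambda^2)e$ is a real combination of $f_+$ and $f_-$. For $z>0$, let $v_j^e(z)\in\mH^1(\Om)$ solve $-\Delta v+z(1+\rho_j)v=f$ with Neumann conditions, and set $g_j(z)=f(v_j^e(z))$. We have
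\[
g_j'=-\int_\Om(1+\rho_j)(v_j^e)^2\qquad\mbox{ and so }\qquad g_j+zg_j'=\|\nabla v_j^e\|^2_{\mL^2(\Om)}.
\]
Now take $z=\lambda^2$. By (\ref{Deftr}), we get $\|\nabla v_j^e\|_{\mL^2(\Om)}\to\|\nabla e\|_{\mL^2(\Om)}$ and $f_\pm(v_j^e)\to f_\pm(e)$. Moreover $g_j$ is bounded, so $v_j^e$ is bounded in $\mH^1(\Om)$. Along a subsequence, $v_j^e$ converges weakly to some $e+\phi^e$, and the mean of $\phi^e$ in $y$ vanishes for $|x|\ge\ell$. Lower semicontinuity of the norm gives
\begin{equation}\label{Energy}
\|\nabla\phi^e\|^2_{\mL^2(\Om)}\le-2\int_\Om\nabla e\cdot\nabla\phi^e=2\lambda^2\int_{\Om_\ell}e\,\phi^e.
\end{equation}
With the Poincar\'e inequality, we deduce that $\|\phi^e\|_{\mH^1(\Om_\ell)}\le C\lambda^2$, with $C$ independent of $\lambda$.

To improve this bound, consider the Wronskian $\int_0^1(v_j^c\,\partial_xv_j^s-v_j^s\,\partial_xv_j^c)\,dy$, which is constant for $|x|<\ell$. At $x=\ell$, the modes $m\ge1$ do not contribute to it. The Cauchy data of the plane mode are determined by $f_+(v_j^e)$ and by the source. Hence the Wronskian tends to $cs'-sc'=1$. Integrate it over $(-\ell;\ell)$ and pass to the limit, using the strong convergence in $\mL^2(\Om_\ell)$. After integration by parts, since $s'=c$ and $c'=\lambda^2s$, we find
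\[
2\int_{\Om_\ell}c\,\phi^c=2\lambda^2\int_{\Om_\ell}s\,\phi^s-\int_{\Om_\ell}(\phi^c\partial_x\phi^s-\phi^s\partial_x\phi^c)=O(\lambda^4).
\]
Then (\ref{Energy}) gives $\|\phi^c\|_{\mH^1(\Om_\ell)}=O(\lambda^3)$. But in $\mathscr O$, the limit satisfies $\Delta(c+\phi^c)=\lambda^2(1+\rho_0)(c+\phi^c)$. Therefore
\[
\rho_0\,c=\lambda^{-2}\Delta\phi^c-(1+\rho_0)\phi^c=O(\lambda)\quad\mbox{ in }\mH^{-1}(\mathscr O).
\]
Letting $\lambda\to0$, we obtain $\rho_0=0$, a contradiction.\qed

\section{Concluding remarks}

We have identified all the almost everywhere limits of scattering matrices of lossless penetrable obstacles in a two-dimensional acoustic waveguide. In particular, an object can be cloaked on any band with any accuracy, provided that the device may be long and slightly faster than the background. Neither condition can be dropped.

Several questions remain open. First, our proof gives no estimate of the length or of the maximum of $\rho$, and both are certainly very large. It would be interesting to find the optimal relation between length, bandwidth and accuracy. Second, in the lossless case, we obtain convergence almost everywhere and not uniform convergence, because narrow resonances may remain in the band. The lossless device also depends on the object, though only through the number $\tau$ of Proposition \ref{PropStab} and the final smoothing. We do not know whether the damping in Theorem \ref{ThUniform} can be removed for a fixed object. Finally, we used the simplicity of the transverse eigenvalues in Lemma \ref{LemAdia} and the existence of a non dispersive plane mode in Proposition \ref{PropPhase}. Higher dimensions and Dirichlet walls require additional arguments at these two points.

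\end{document}
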